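\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Aut}{Aut}

\title{Flat closing for $\Aut(F_2)$ puzzles by counting corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot that the random groups associated with $\Aut(F_2)$ satisfy the flat closing conjecture.

Their classification of $\Aut(F_2)$ puzzles is replaced by a count of corners. The count shows that one local configuration has density zero, and in its absence the local rules force periodic strips.
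\end{abstract}

\maketitle

Barr\'e and Pichot \cite{random} construct random groups from a group action on a 2-complex, by deleting faces equivariantly and passing to the universal cover. In \cite{puzzles} they apply this to the action of $\Aut(F_2)$ on the Brady complex. They prove that the resulting groups $\G$ satisfy the flat closing conjecture, namely that
\[
\IR^2\inj X\ \Longrightarrow\ \IZ^2\inj \G
\]
when $\G$ acts properly and cocompactly by isometries on a proper CAT(0) space $X$.

For general CAT(0) groups this implication fails, by an example of Martelli \cite{martelli}. See \cite[\S1.1]{AH} for recent positive results, none of which is used here.

This paper gives a new proof of the main theorem of \cite{puzzles}:

\begin{theorem}\label{T-main}
For all deterministic data associated with $\Aut(F_2)$ and every density $\delta\in(0,1)$, the random group is hyperbolic or contains $\IZ^2$. In particular it satisfies the flat closing conjecture.
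\end{theorem}

The conclusion holds for every outcome of the random choice, and so with overwhelming probability. The model is recalled in \S\ref{S-random}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Outline of the proof}

The flats to be studied are tilings by triangles and lozenges with three kinds of vertices, called puzzles. The proof in \cite{puzzles} first classifies them into four infinite series and nine exceptional puzzles, through a long sequence of extension lemmas (one case was later corrected in \cite{surgery}). It then runs through the list to find a flat with many parallel periodic strips.

We find the strips directly, in three steps.
\begin{enumerate}[a)]
\item The sides of the triangles in a puzzle have natural directions. Counting corners shows that cyclically directed triangles have density zero (\S\ref{S-puzzles}).
\item In a puzzle with no such triangle, a small configuration of lozenges forces a periodic half-strip (\S\ref{S-puzzles}).
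\item In a suitably chosen flat that configuration recurs everywhere, and the pigeonhole principle gives two commuting, independent isometries (\S\ref{S-complexes}).
\end{enumerate}

The new point is a), and the short argument for b) that it allows. Several other ideas come from \cite{puzzles}: the puzzles, the two kinds of strips and their unique embeddability, the passage to a limit flat, and closing by pigeonhole. Parts a) and b) of Proposition \ref{P-strips} are modelled on the parallelogram components and the forward propagation of $w$-blocks in that paper. The cyclic triangle appears in \cite{hamiltonian}, for another purpose, under the name ``shuriken''. The count is a discharging argument of the usual kind, and Lemma \ref{L-recurrent} is a finite form of Birkhoff's recurrence theorem.

No result of \cite{puzzles} is assumed. We use only the description of the Brady complex stated in \S\ref{S-random} and textbook facts on CAT(0) spaces \cite{BH}.

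\section{Ring puzzles and cyclic triangles}\label{S-puzzles}

A \emph{triangle} is an equilateral triangle of side 1, and a \emph{lozenge} is a rhombus of side 1 with angles $\pi/3$ and $2\pi/3$. We colour the corners of triangles $t$, the acute corners of lozenges $a$, and their obtuse corners $o$.

A \emph{puzzle} is an edge-to-edge tiling of the Euclidean plane by triangles and lozenges in which the cyclic word of colours around each vertex, its \emph{ring}, is one of
\begin{equation}\label{E-rings}
aoao,\qquad toto,\qquad tatao,
\end{equation}
up to reversal. Faces are \emph{adjacent} if they share an edge. A family of subsets of the plane is \emph{relatively dense} if every point is at uniformly bounded distance from one of them.

Two rules can be read off \eqref{E-rings}.
\begin{enumerate}
\item[(R1)] Two triangles are never adjacent. Two adjacent lozenges have colours $a$ and $o$ at each end of their common edge, so they are translates of each other. We call such a pair a \emph{domino}.
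\item[(R2)] If three consecutive corners at a vertex belong to lozenges, then the ring is $aoao$. The four lozenges there form a $2\times2$ parallelogram, which we call a \emph{block}.
\end{enumerate}
Dominoes are relatively dense in every puzzle, because every vertex lies on a lozenge and the ring at an acute vertex of a lozenge contains $ao$.

\begin{definition}
Direct each side of each triangle from the obtuse to the acute corner of the lozenge across that side. A corner of a triangle is a \emph{source}, a \emph{sink} or a \emph{transit} if respectively two, none or one of its sides point away from it. A triangle with three transits is \emph{cyclic}.
\end{definition}

A triangle which is not cyclic has one corner of each kind. In terms of rings, a source is a $t$ between two $o$'s, a sink is a $t$ between two $a$'s, and a transit is a $t$ between an $a$ and an $o$. This gives a third rule.
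\begin{enumerate}
\item[(R3)] The ring $toto$ has two sources. The ring $tatao$ has one sink and one transit.
\end{enumerate}

\begin{lemma}\label{L-count}
In a puzzle, a disc of radius $r\geq1$ contains $O(r)$ cyclic triangles. In particular, cyclic triangles are not relatively dense.
\end{lemma}

\begin{proof}
Give the corners the following weights:
\[
\begin{array}{c|ccccc}
\text{corner} & a & o & \text{source} & \text{transit} & \text{sink}\\ \hline
\text{weight} & 1 & -1 & 1 & -1 & 0
\end{array}
\]
By (R3) each of the three rings has total weight $0$. Lozenges and non-cyclic triangles also have total weight $0$, whereas a cyclic triangle has total weight $-3$.

Add the weights of all corners at vertices in the disc. Grouped by vertices, the sum is $0$. Grouped by faces, it is $-3N+O(r)$, where $N$ is the number of cyclic triangles in the disc and the error comes from the faces meeting the boundary circle. Hence $N=O(r)$.
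\end{proof}

The absence of cyclic triangles will be used only in the following way.

\begin{lemma}\label{L-sink}
In a puzzle without cyclic triangles, let $p$ be an obtuse vertex of a lozenge. Suppose that one of its sides at $p$ borders a lozenge, and that the other, $pv$, borders a triangle $T=puv$. Then $v$ is the sink of $T$ and $u$ is its source.
\end{lemma}

\begin{proof}
The ring at $p$ is neither $aoao$ nor $toto$, so it is $tatao$. The corner of $T$ at $p$ is next to the $o$, so it is the transit. The other two corners of $T$ are therefore a sink and a source, and the side $pv$ points to $v$.
\end{proof}

We need two kinds of \emph{half-strips}, both of which are sequences of successively adjacent faces.
\begin{itemize}
\item A \emph{$\diamond$-half-strip} is a straight row of lozenges $L,\tau L,\tau^2L,\ldots$, where $\tau$ is a translation.
\item A \emph{$\triangle$-half-strip} is an isometric copy of the sequence $E,T,E_1,T_1,\ldots$ in Figure \ref{F-strip}. With $\omega=e^{i\pi/3}$, the lozenge $E$ has vertices $-1,0,\omega,\omega-1$, the triangle $T$ has vertices $0,1,\omega$, and
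\[
E_n=\gamma^nE,\quad T_n=\gamma^nT,\quad\text{where }\gamma(z)=\bar z+1+\omega .
\]
Here we let $\tau$ be the translation $\gamma^2(z)=z+3$.
\end{itemize}
In both cases $\tau$ maps faces of the half-strip to faces of the half-strip. We call it the \emph{period}.

\begin{figure}[ht]
\begin{tikzpicture}[x={(1.4cm,0cm)},y={(0.7cm,1.212cm)}]
\draw[gray] (-1,0)--(-1,-1)--(0,-1)--(0,0);
\draw[gray] (0,1)--(-1,2)--(0,2)--(1,1);
\draw[gray] (2,0)--(2,-1)--(3,-1)--(3,0);
\draw[gray] (-1,1)--(-1,2);
\draw[gray] (1,0)--(2,-1);
\filldraw[thick,fill=black!12] (-1,0)--(0,0)--(0,1)--(-1,1)--cycle;
\filldraw[thick,fill=black!12] (0,1)--(1,0)--(2,0)--(1,1)--cycle;
\filldraw[thick,fill=black!12] (2,0)--(3,0)--(3,1)--(2,1)--cycle;
\draw[thick] (0,0)--(1,0);
\draw[thick] (1,1)--(2,1);
\draw[thick] (3,0)--(4,0)--(3,1);
\node at (-0.5,0.5) {$E$};
\node at (0.333,0.333) {$T$};
\node at (1,0.5) {$E_1$};
\node at (1.667,0.667) {$T_1$};
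\node at (2.5,0.5) {$E_2$};
\node at (3.333,0.333) {$T_2$};
\node at (4.1,0.5) {$\cdots$};
\node[below right] at (0,0) {$p$};
\node[below left] at (1,0) {$u$};
\node[above right] at (0,1) {$v$};
\node[above right] at (1,1) {$p_1$};
\node[below right] at (2,0) {$v_1$};
\end{tikzpicture}
\caption{A $\triangle$-half-strip, with some neighbouring faces from the proof of Proposition \ref{P-strips} b).}\label{F-strip}
\end{figure}

Call a lozenge an \emph{end} if it is adjacent to exactly one other lozenge.

\begin{proposition}\label{P-strips}
Let $P$ be a puzzle without cyclic triangles.
\begin{enumerate}[a)]
\item Every block contains the first face of a $\diamond$-half-strip in $P$.
\item If $P$ has no block, every end is the first face of a $\triangle$-half-strip in $P$.
\item If $P$ has no block and no end, every domino begins a $\diamond$-half-strip in $P$.
\end{enumerate}
\end{proposition}

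\begin{proof}
a) Let $Q$ be an $m\times n$ parallelogram of lozenges with $m,n\geq2$. Some lozenge outside $Q$ is adjacent to $Q$. Indeed, otherwise Lemma \ref{L-sink} applies at both obtuse vertices of the lozenge in an acute corner $v$ of $Q$. This gives two sinks at $v$, contrary to (R3).

Applying (R2) at successive vertices along the side of $Q$ that this lozenge touches, we see that the whole side borders lozenges. So $Q$ can be enlarged by one row. Start with a block and repeat. One of the four sides is pushed out infinitely often, which gives a half-strip.

b) Let $E$ be an end. Let $p$ be the obtuse vertex of $E$ on the side it shares with a lozenge, and let $pv$ be its other side at $p$. This side borders a triangle $T=puv$. By Lemma \ref{L-sink}, $v$ is the sink of $T$ and $u$ is its source. So the rings at $v$ and $u$ are $tatao$ and $toto$.

Let $E_1$ be the lozenge across $uv$, with vertices $v,u,v_1,p_1$ in cyclic order. It is acute at $v$. We examine its three other sides.
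\begin{itemize}
\item The side $uv_1$ borders a triangle, since the ring at $u$ is $toto$.
\item The side $vp_1$ borders a lozenge. Indeed, the two corners $a$ in the ring $tatao$ at $v$ belong to $E$ and $E_1$. That of $E$ lies between two triangles, so that of $E_1$ is next to the $o$.
\item The side $p_1v_1$ borders a triangle, since otherwise (R2) gives a block at $p_1$.
\end{itemize}
Thus $E_1$ is again an end, with $p_1,v_1$ in the roles of $p,v$. In coordinates where $p=0$, $u=1$ and $v=\omega$, we have $p_1=1+\omega$ and $v_1=2$, so $(E_1,p_1,v_1)$ is the image of $(E,p,v)$ under $\gamma$. Iterating the construction gives the faces $\gamma^nE$ and $\gamma^nT$ for all $n\geq0$.

c) Let $L_0,L_1$ be a domino. By (R2), the two sides of $L_1$ next to the common edge border triangles. Since $L_1$ is not an end, its fourth side borders a lozenge $L_2$. Continue with the domino $L_1,L_2$.
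\end{proof}

\section{Ring complexes and flat closing}\label{S-complexes}

Let $X$ be a locally finite CAT(0) 2-complex whose faces are triangles and lozenges. The edges of a vertex link are corners, so they have colours and lengths. We assume that:
\begin{enumerate}
\item[(L1)] every embedded cycle of length $2\pi$ in a link is coloured as in \eqref{E-rings};
\item[(L2)] distinct edges of a link with a common endpoint have distinct colours.
\end{enumerate}
Condition (L1) says that $X$ is a ring complex of type $\Aut(F_2)$ in the sense of \cite{puzzles}.

A \emph{flat} is an isometrically embedded Euclidean plane. By invariance of domain, a flat which meets an open face contains it, so a flat is a union of closed faces. At each of its vertices it traces an embedded cycle of length $2\pi$ in the link. Hence every flat is a puzzle, by (L1).

\begin{theorem}\label{T-closing}
Let $X$ be as above, and let $\G$ act properly and cocompactly on $X$ by cellular isometries. If $X$ contains a flat, then $\G$ contains $\IZ^2$.
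\end{theorem}

Two lemmas are needed, both under the hypotheses of the theorem.

\begin{lemma}\label{L-recurrent}
There is a flat in which each of the following families is empty or relatively dense: the cyclic triangles, the blocks, the ends.
\end{lemma}

\begin{proof}
Choose a flat $\Pi$ in which as many of the three families as possible are empty. Suppose that a nonempty one is not relatively dense. Then there are vertices $x_n\in\Pi$ such that the disc $D_n\subset\Pi$ of radius $n$ about $x_n$ misses this family.

Along a subsequence, there are $g_n\in\G$ taking $x_n$ to a fixed vertex $x$. By local finiteness and a diagonal argument, we may assume that for each $r$ the discs $g_n\Pi\cap B(x,r)$ are eventually constant. The union of the limiting discs is a flat $\Pi'$, and each bounded part of $\Pi'$ lies in some $g_nD_n$. Membership of the three families is a local condition, so more of them are empty in $\Pi'$ than in $\Pi$. This is a contradiction.
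\end{proof}

\begin{lemma}\label{L-closing}
If the half-strips in some flat $\Pi$ are relatively dense, then $\G$ contains $\IZ^2$.
\end{lemma}

\begin{proof}
Let $S$ be a half-strip, and consider maps $S\to X$ that send each face isometrically onto a face. If two such maps agree on an edge, then by (L2) they agree on each face containing that edge. So they agree on $S$ as soon as they agree on its first face. There are finitely many $\G$-orbits of isometries from that face onto a face of $X$. Therefore:
\begin{enumerate}
\item[$(*)$] in any infinite sequence of such maps $S\to X$, two terms differ by an element of $\G$.
\end{enumerate}

The edges of $\Pi$ have three directions, so its half-strips fall into finitely many translation classes. Being relatively dense, they do not all lie at bounded distance from finitely many lines. Hence there is a half-strip $S$, of period $\tau$, with infinitely many translates $\sigma_iS$ that are half-strips of $\Pi$, where the translations $\sigma_i$ are pairwise distinct modulo $\IR\tau$.

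By $(*)$ there are $i\neq j$ and $g\in\G$ with $g\sigma_i=\sigma_j$ on $S$. Replace $S$ by $\sigma_iS$ and put $\sigma=\sigma_j\sigma_i^{-1}$. Applying $(*)$ to the powers of $\tau$, we find $0\leq m<n$ and $h\in\G$ with $h\tau^m=\tau^n$ on $S$. Replace $S$ by $\tau^mS$ and $\tau$ by $\tau^{n-m}$. We now have two linearly independent translations $\sigma,\tau$ of $\Pi$ such that
\[
\tau S\subset S,\qquad g=\sigma\ \text{ on }S,\qquad h=\tau\ \text{ on }S.
\]

Let $x$ be an interior point of a face of $S$. For every $n\geq0$,
\[
d(h^{-n}gh^nx,\,x)=d(\sigma\tau^nx,\,\tau^nx)=d(\sigma x,x).
\]
By properness two of the elements $h^{-n}gh^n$ are equal, so $g$ commutes with a positive power of $h$. After replacing $h$ and $\tau$ by this power, $g$ and $h$ commute.

Since $g=\sigma$ near $x$, the segments $g^n[x,\sigma x]$, $n\in\IZ$, join up to a local geodesic $c_g$. As $X$ is CAT(0), this is a geodesic line \cite[II.1.4]{BH}, and $g$ translates it nontrivially. In the same way $h$ translates a geodesic line $c_h$ containing $[x,\tau x]$. The two lines cross transversally at $x$, so by uniqueness of geodesics they have no other common point. If $g^m=h^n$, then $g^mx=h^nx$ lies on both lines, which forces $m=n=0$. Thus $\langle g,h\rangle\simeq\IZ^2$.
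\end{proof}

\begin{proof}[Proof of Theorem \ref{T-closing}]
Take a flat $\Pi$ as in Lemma \ref{L-recurrent}. By Lemma \ref{L-count} it has no cyclic triangle. If it has a block, then blocks are relatively dense. If it has an end but no block, then ends are relatively dense. If it has neither, we use the dominoes, which are always relatively dense. In each case Proposition \ref{P-strips} shows that half-strips are relatively dense in $\Pi$, and Lemma \ref{L-closing} applies.
\end{proof}

\section{The randomizations of $\Aut(F_2)$}\label{S-random}

Let $W$ be the M\"obius ladder with vertex set $\IZ/8$ and with the following edges:
\begin{itemize}
\item rim edges $\{2i,2i+1\}$, of colour $t$ and length $\pi/3$;
\item rim edges $\{2i+1,2i+2\}$, of colour $a$ and length $\pi/3$;
\item rungs $\{i,i+4\}$, of colour $o$ and length $2\pi/3$.
\end{itemize}
The Brady complex $X_0$ is a CAT(0) 2-complex made of triangles and lozenges, all of whose coloured vertex links are isomorphic to $W$ \cite{brady,CP}. The coloured link is displayed in \cite{surgery} and in \cite[\S2]{hamiltonian}. The group $\Aut(F_2)$ acts faithfully, properly and cocompactly on $X_0$ by cellular isometries \cite{PRW}.

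The deterministic data is a sequence of finite index subgroups $\G_p\leq\Aut(F_2)$. Let $\mathcal C_p$ be the set of $\G_p$-orbits of faces of $X_0$. For $A\subset\mathcal C_p$, let $X_A$ be the complex obtained from $X_0$ by deleting the open faces in these orbits. Let $\tilde X_A$ be its universal cover, and let $\G_A$ be the group of all lifts to $\tilde X_A$ of elements of $\G_p$. The random group at density $\delta$ is $\G_A$, where $A$ results from $|\mathcal C_p|^\delta$ independent uniform draws in $\mathcal C_p$; see \cite{random,puzzles}.

\begin{lemma}\label{L-model}
For every $A\subset\mathcal C_p$, the complex $\tilde X_A$ is locally finite and CAT(0), and satisfies {\rm(L1)} and {\rm(L2)}. The action of $\G_A$ on it is proper and cocompact.
\end{lemma}

\begin{proof}
The links of $\tilde X_A$ are subgraphs of $W$, which gives local finiteness and (L2).

Consider an embedded cycle in $W$ with $k$ rungs. If $k=0$, it has length $8\pi/3$. If $k=1$, it consists of a rung and half of the rim, so it has length $2\pi$ and reads $tatao$. If $k\geq2$, then it has at least $k$ rim edges, because the rungs are disjoint, and so its length is at least $k\pi$. In this case length $2\pi$ occurs only for the cycles $(i,i+1,i+5,i+4)$, which read $toto$ or $aoao$.

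This proves (L1), and shows that $W$ has no embedded cycle shorter than $2\pi$. A simply connected piecewise Euclidean 2-complex with finitely many shapes and no such cycle in its links is CAT(0) \cite[II.5.4, II.5.6]{BH}.

Finally, $\tilde X_A/\G_A=X_A/\G_p$ is compact. Deck transformations act freely, so vertex stabilizers in $\G_A$ embed in vertex stabilizers in $\G_p$, and are finite. Hence the action is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Fix $p$ and any $A\subset\mathcal C_p$. By the flat plane theorem \cite[III.H.1.5]{BH}, a proper cocompact CAT(0) space is hyperbolic if and only if it contains no flat. So if $\G_A$ is not hyperbolic, then $\tilde X_A$ contains a flat, and $\IZ^2\inj\G_A$ by Lemma \ref{L-model} and Theorem \ref{T-closing}.

If $\G_A$ acts properly and cocompactly by isometries on any proper CAT(0) space containing a flat, then $\G_A$ is not hyperbolic, and therefore contains $\IZ^2$.
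\end{proof}

\end{document}
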